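\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\csum}{\mathbin{\#}}
\newcommand{\madm}{m_{\mathrm{ADM}}}
\newcommand{\area}{\mathcal H^{n-1}}

\begin{document}

\title{Quantitative shielding without a density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative shielding theorem of Lee, Lesourd, and Unger, for $3\le n\le 7$ and under Sobolev decay. We reduce it directly to the Schoen--Yau theorem that a closed manifold $T^n\csum Y$ has no metric of positive scalar curvature. The reduction uses one $\mu$-bubble, one cutoff of the metric, and one eigenfunction on a compact manifold, which is then doubled. It needs neither a density theorem nor any earlier form of the positive mass theorem.
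\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The positive mass theorem of R.~Schoen and S.-T.~Yau \cite{SY79a} asks for completeness and nonnegative scalar curvature on the whole manifold. M.~Lesourd, R.~Unger, and Yau \cite{LUY24} discovered that both assumptions may fail, provided that they fail far enough behind a region of positive scalar curvature. Their argument, based on M.~Gromov's $\mu$-bubbles \cite{Gro23}, applies to asymptotically Schwarzschild ends. D.~Lee, Lesourd, and Unger \cite[Theorem 1.1]{LLU23} extended the result to ends with Sobolev decay.

The purpose of this paper is to give a simpler proof of their theorem, which we state as follows. The terminology is recalled in Section~\ref{sec:annulus}.

\begin{thm}[Quantitative shielding theorem]\label{thm:main}
Let $(M^n,g)$, $3\le n\le 7$, be a connected, possibly incomplete Riemannian manifold with an asymptotically flat end $\mathcal E$ of Sobolev type $(p,q)$, where $p>n$ and $q>\frac{n-2}{2}$. Consider open sets in the interior of $M$ with $\mathcal E\subset U_2\ne M$, $\overline{U_2}\subset U_1$, and $\overline{U_1}\subset U_0$, and put
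\[D_0=\dist_g(\partial U_0,U_1),\qquad D_1=\dist_g(U_2,\partial U_1).\]
Suppose that
\begin{enumerate}
\item $U_0\setminus\mathcal E$ has compact closure in $M$, so that $U_0$ has no points of incompleteness,
\item $R_g\ge0$ on $U_0$, and
\item on $\overline{U_1}\setminus U_2$ we have
\begin{equation}\label{large}
R_g>\frac{n-1}{n}\cdot\frac{4}{D_0D_1}.
\end{equation}
\end{enumerate}
Then $\madm(\mathcal E,g)>0$.
\end{thm}

\begin{rk}
In \cite{LLU23} the bound is $R_g>4/(D_0D_1)$, which implies \eqref{large}. The small gain comes only from using the full coefficient of $h^2$ in \eqref{star} below. The distance to the empty set is taken to be infinite. The condition $U_2\neq M$, implicit in \cite{LLU23}, says that \eqref{large} is not vacuous.
\end{rk}

We deduce Theorem~\ref{thm:main} from a criterion involving the conformal Laplacian. An \emph{exterior region} is a connected Riemannian manifold $(N^n,g)$, with compact and possibly empty boundary $\Sigma$, which is the union of a compact set and an asymptotically flat end $\mathcal E=\{|x|\ge r_0\}$ of Sobolev type $(p,q)$ as above. For $L\ge r_0$, the truncation $N_L=N\setminus\{|x|>L\}$ is compact and connected. Let $H$ be the mean curvature of $\Sigma$ for the unit normal $\nu$ pointing into $N$. On a compact domain $K$ containing $\Sigma$, set
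\[
Q_g(u;K)=\int_K\left(a|\nabla u|^2+R_gu^2\right)d\mu_g-2\int_\Sigma Hu^2\,d\area,\qquad a=\frac{4(n-1)}{n-2}.
\]

\begin{thm}[Closing theorem]\label{thm:closing}
Let $(N^n,g)$, $3\le n\le7$, be an exterior region. Suppose that there are $L\ge r_0$ and $\ve>0$ such that $R_g\ge0$ on $\{|x|\ge L\}$ and
\begin{equation}\label{coercive}
Q_g(u;N_L)\ge\ve\|u\|_{W^{1,2}(N_L)}^2\quad\text{for all }u\in C^\infty(N_L).
\end{equation}
Then $\madm(\mathcal E,g)>0$.
\end{thm}

To prove this, we cut the metric off to the Euclidean one in a distant annulus and close the end up into a torus. The scalar curvature in the annulus has no sign, and we do not correct it. Up to an error that \eqref{coercive} absorbs, it contributes to the quadratic form a positive multiple of $-\madm$ times the squared mean of $u$. If $\madm\le0$, the form is therefore positive on the resulting compact manifold, which is topologically impossible. To arrange \eqref{coercive} in the setting of Theorem~\ref{thm:main}, we discard everything behind a minimizing $\mu$-bubble and apply the coarea formula.

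Apart from textbook analysis, we quote three facts, all about compact manifolds: the Schoen--Yau obstruction on $T^n\csum Y$, the doubling lemma of Gromov and H.~B.~Lawson, and the existence of minimizing $\mu$-bubbles. They are stated as Theorem~\ref{thm:SY} and Lemmas~\ref{lem:GL} and~\ref{lem:bubble}. The mass inequality for complete manifolds with arbitrary ends \cite{LUY24,LLU23,Zhu23} follows from the same inputs.

\begin{cor}\label{cor:pmt}
If $(M^n,g)$, $3\le n\le7$, is complete, has no boundary, and satisfies $R_g\ge0$, then every asymptotically flat end of Sobolev type $(p,q)$, $p>n$, $q>\frac{n-2}{2}$, has nonnegative mass.
\end{cor}

Let us compare this with earlier arguments. Both proofs in \cite{LLU23} begin with a density theorem, established by weighted elliptic theory on an exhaustion of $M$. One then invokes the shielding theorem of \cite{LUY24}, and the other the spacetime positive mass theorem with boundary \cite{LLU22}. A further conformal deformation excludes zero mass. For complete manifolds, J.~Zhu \cite{Zhu23} combines a density theorem, J.~Lohkamp's superharmonic deformation and compactification \cite{Loh99}, and the noncompact torus obstruction of O.~Chodosh and C.~Li \cite{CL24}. J.~Chu, M.-C.~Lee, and Zhu \cite{CLZ22} follow that route with a shielded torus obstruction, which they prove using weighted $\mu$-bubbles in an infinite cyclic cover. In the present proof no equation is solved on a noncompact manifold, the end is never made harmonically flat, and the second variation of the $\mu$-bubble is not used. Zero mass and negative mass are excluded together. We do not reprove the density theorem or the rigidity statement of \cite{LLU23}.

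Several ideas below are taken from earlier work. Closing the end into a torus is due to Lohkamp. The cutoff, and the integral estimates for its scalar curvature, are the usual first step of density theorems \cite{SY81,LLU23,Zhu23}. The shape of the potential $h$ comes from \cite{LUY24} and \cite[Section 6]{LLU23}. Positive mass theorems whose hypothesis is the positivity of a quadratic form appear in \cite{HSY26,BW26}.

Closest to Section~\ref{sec:bubble} is the work of Z.~Wang and Zhu \cite{WZ26} on uniformly positive scalar curvature. They showed that the conformal quadratic form is coercive on compact regions of positive scalar curvature bounded by minimizing $\mu$-bubbles, under an inequality of the type \eqref{star}. S.~Chen \cite[Section 2]{Che26} combined their method with doubling to reduce obstructions on open manifolds to obstructions on closed ones. Their argument passes from the coarea formula, through convex duality, to a measurable calibration field and its normal trace. We shorten it by inserting the test function $hu^2$ at the coarea stage. Our other contributions are the application to shielding and the direct passage from the cutoff metric to the torus in Section~\ref{sec:closing}, which is what removes the density theorem.

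\begin{rk}[Spinors and higher dimensions]
For spin manifolds, S.~Cecchini and R.~Zeidler \cite{CZ21} prove shielding theorems with Dirac operators. We assume neither a spin structure nor an orientation. For the positive mass theorem with arbitrary ends when $n>7$, which we do not treat, see \cite{BHHSZ26,BW26}.
\end{rk}

\section{Asymptotic analysis on a single annulus}\label{sec:annulus}

We first fix conventions. Metrics are smooth. The mean curvature of a hypersurface is the divergence of the chosen unit normal, so the boundary of the Euclidean exterior region $\{|x|\ge r\}$ has $H=(n-1)/r$. We write $\partial$ for coordinate derivatives, $\omega_{n-1}$ for the area of the unit sphere, and $A_\lambda=\{\lambda\le|x|\le2\lambda\}$.

\begin{defn}\label{def:AF}
Let $p>n$ and $q>\frac{n-2}2$. A closed smooth domain $\mathcal E$ in the interior of $(M^n,g)$, identified by a diffeomorphism with $\{|x|\ge r_0\}\subset\mathbb R^n$, is an \emph{asymptotically flat end of Sobolev type $(p,q)$} if $R_g\in L^1(\mathcal E)$ and $\gamma_{ij}=g_{ij}-\delta_{ij}$ belongs to $W^{2,p}_{-q}(\mathcal E)$, that is,
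\[\sum_{j=0}^2\int_{\mathcal E}\left(|x|^{q+j}|\partial^j\gamma|\right)^p\frac{dx}{|x|^n}<\infty.\]
Its \emph{ADM mass} is
\begin{equation}\label{mass}
\madm(\mathcal E,g)=\frac1{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{|x|=r}(\partial_i\gamma_{ij}-\partial_j\gamma_{ii})\frac{x^j}{|x|}\,dS,
\end{equation}
where $dS$ is the Euclidean area element.
\end{defn}

By a change of variables, $y\mapsto\gamma(\lambda y)$ has norm at most $C\lambda^{-q}$ in $W^{2,p}(A_1)$. Morrey's inequality on $A_1$ then gives
\begin{equation}\label{decay}
|\gamma|+|x||\partial\gamma|\le C|x|^{-q}.
\end{equation}
In particular, large coordinate spheres have positive mean curvature for the normal pointing to infinity.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ near $[0,1]$ and to $0$ near $[2,\infty)$. For $\lambda\ge r_0$, define
\[g_\lambda=\delta+\gamma^\lambda,\qquad\gamma^\lambda=\chi(|x|/\lambda)\,\gamma\]
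on $\mathcal E$, and $g_\lambda=g$ elsewhere. On $\mathcal E$ these metrics are convex combinations of $g$ and $\delta$, so they are equivalent to $\delta$ uniformly in $\lambda$. The following lemma is the only place where the mass enters the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:annulus}
There are numbers $\eta_\lambda$, tending to $0$ as $\lambda\to\infty$, such that every $u\in C^\infty(A_\lambda)$ with Euclidean mean value $b$ satisfies
\[
\left|\int_{A_\lambda}R_{g_\lambda}u^2\,d\mu_{g_\lambda}+2(n-1)\omega_{n-1}\madm(\mathcal E,g)\,b^2\right|\le\eta_\lambda\left(b^2+\int_{A_\lambda}|\partial u|^2\,dx\right).
\]
\end{lem}

\begin{proof}
All Lebesgue norms are Euclidean and taken over $A_\lambda$, and $C$ is independent of $\lambda$ and $u$. The function $y\mapsto\gamma^\lambda(\lambda y)=\chi(|y|)\gamma(\lambda y)$ also has norm at most $C\lambda^{-q}$ in $W^{2,p}(A_1)$. By the inequalities of Morrey and H\"older, on $A_\lambda$ we have
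\[|\gamma^\lambda|+\lambda|\partial\gamma^\lambda|\le C\lambda^{-q},\qquad\|\partial^2\gamma^\lambda\|_{L^s}\le C\lambda^{\frac ns-q-2}\quad(1\le s\le p).\]
Write $R_{g_\lambda}\,d\mu_{g_\lambda}=V\,dx$. The coordinate formula for scalar curvature gives
\[V=\partial_j(\partial_i\gamma^\lambda_{ij}-\partial_j\gamma^\lambda_{ii})+O\left(|\gamma^\lambda||\partial^2\gamma^\lambda|+|\partial\gamma^\lambda|^2\right).\]
Hence $\|V\|_{L^s}\le C\lambda^{\frac ns-q-2}$ for $1\le s\le p$, and the quadratic error has integral $O(\lambda^{n-2-2q})=o(1)$. Now $\gamma^\lambda=\gamma$ near the inner boundary of $A_\lambda$ and $\gamma^\lambda=0$ near the outer one. So the divergence theorem and \eqref{mass} yield
\begin{equation}\label{total}
\int_{A_\lambda}V\,dx=-2(n-1)\omega_{n-1}\madm(\mathcal E,g)+o(1).
\end{equation}

Put $v=u-b$. The Sobolev--Poincar\'e inequality $\|v\|_{L^{2n/(n-2)}}\le C\|\partial u\|_{L^2}$ is scale invariant, so its constant does not depend on $\lambda$. Since $u^2-b^2=2bv+v^2$, H\"older's inequality gives
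\begin{align*}
\left|\int_{A_\lambda}V(u^2-b^2)\,dx\right|
&\le C\|V\|_{L^{2n/(n+2)}}\,|b|\,\|\partial u\|_{L^2}+C\|V\|_{L^{n/2}}\|\partial u\|_{L^2}^2\\
&\le C\lambda^{\frac{n-2}2-q}\,|b|\,\|\partial u\|_{L^2}+C\lambda^{-q}\|\partial u\|_{L^2}^2.
\end{align*}
Both exponents of $\lambda$ are negative. Together with \eqref{total}, this proves the lemma.
\end{proof}

Because $n\ge3$, the mean value $b$ can be controlled from a fixed sphere.

\begin{lem}\label{lem:mean}
Fix $L\ge r_0$. There is a constant $C$ such that, for all $\lambda\ge L$ and all smooth $u$ on $\{L\le|x|\le2\lambda\}$, the mean value $b$ of $u$ on $A_\lambda$ satisfies
\[b^2\le C\left(\int_{|x|=L}u^2\,dS+\int_{L\le|x|\le2\lambda}|\partial u|^2\,dx\right).\]
\end{lem}

\begin{proof}
Let $\bar u(r)$ be the mean of $u$ on $\{|x|=r\}$. For $L\le r\le2\lambda$, integration along rays and the Cauchy--Schwarz inequality give
\begin{align*}
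\omega_{n-1}|\bar u(r)-\bar u(L)|&\le\int_{L\le|x|\le r}|x|^{1-n}|\partial u|\,dx\\
&\le\left(\int_{|x|\ge L}|x|^{2-2n}\,dx\right)^{\frac12}\left(\int_{L\le|x|\le2\lambda}|\partial u|^2\,dx\right)^{\frac12}.
\end{align*}
The first factor is finite, and $b$ is a weighted average of the numbers $\bar u(r)$, $\lambda\le r\le2\lambda$.
\end{proof}

\section{Proof of the closing theorem, Theorem \ref{thm:closing}}\label{sec:closing}

We need two classical results.

\begin{thm}[Schoen--Yau \cite{SY79b}]\label{thm:SY}
If $Y$ is a closed manifold of dimension $3\le n\le7$, then $T^n\csum Y$ admits no metric of positive scalar curvature.
\end{thm}

The nonorientable case follows from the orientable one, because the orientation cover of $T^n\csum Y$ again has $T^n$ as a connected summand.

\begin{lem}[{Gromov--Lawson \cite[Theorem 5.7]{GL80}; see also \cite{BH23}}]\label{lem:GL}
Suppose that a compact Riemannian manifold has positive scalar curvature, and that its boundary has positive mean curvature for the outward normal. Then its double admits a smooth metric of positive scalar curvature.
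\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:closing}]
Suppose that $\madm(\mathcal E,g)\le0$. We may assume $\ve\le a$. For $\lambda>L$, remove from $N$ the part of $\mathcal E$ outside the cube $[-3\lambda,3\lambda]^n$, and identify opposite faces of the cube. This produces a compact connected manifold $X$ with boundary $\Sigma$. The metric $g_\lambda$ is Euclidean near the faces, so it descends to $X$. For $u\in C^\infty(X)$, let
\[I(u)=\int_X|\nabla u|_{g_\lambda}^2\,d\mu_{g_\lambda}+\int_{N_L}u^2\,d\mu_g,\]
and let $b$ be the Euclidean mean of $u$ on $A_\lambda$. Lemma~\ref{lem:mean} and the trace inequality on the fixed manifold $N_L$ show that
\[b^2+\int_{A_\lambda}|\partial u|^2\,dx\le C\,I(u),\]
with $C$ independent of $\lambda$ and $u$.

We have $g_\lambda=g$ on $N_L$, and $R_{g_\lambda}\ge0$ outside $N_L\cup A_\lambda$. Hence \eqref{coercive} and Lemma~\ref{lem:annulus} give
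\begin{align*}
Q_{g_\lambda}(u;X)&\ge\ve I(u)+\int_{A_\lambda}R_{g_\lambda}u^2\,d\mu_{g_\lambda}\\
&\ge(\ve-C\eta_\lambda)I(u)-2(n-1)\omega_{n-1}\madm(\mathcal E,g)\,b^2\ge\tfrac\ve2I(u)
\end{align*}
once $\lambda$ is large. Fix such a $\lambda$. By approximation, $Q_{g_\lambda}(u;X)\ge\frac\ve2I(u)>0$ for every nonzero $u\in W^{1,2}(X)$.

Now minimize $Q_{g_\lambda}(u;X)$ subject to $\int_Xu^2+\int_\Sigma u^2=1$. The minimum $\kappa$ is attained, since $W^{1,2}(X)$ maps compactly to $L^2(X)$ and $L^2(\Sigma)$. Thus $\kappa>0$. Replacing a minimizer $u$ by $|u|$, we may take $u\ge0$. It is a smooth solution of
\begin{align*}
-a\Delta_{g_\lambda}u+R_{g_\lambda}u&=\kappa u\quad\text{in }X,\\
-a\,\nu(u)-2Hu&=\kappa u\quad\text{on }\Sigma,
\end{align*}
and it is positive by the strong maximum principle and the Hopf lemma. The metric $\tilde g=u^{\frac4{n-2}}g_\lambda$ therefore satisfies
\[
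R_{\tilde g}=u^{-\frac{n+2}{n-2}}\left(-a\Delta_{g_\lambda}u+R_{g_\lambda}u\right)>0,\qquad
H_{\tilde g}=u^{-\frac n{n-2}}\left(\tfrac a2\nu(u)+Hu\right)<0.
\]
Since $\nu$ points into $X$, Lemma~\ref{lem:GL} shows that the double of $X$ admits positive scalar curvature. (If $\Sigma$ is empty, we use $X$ itself.) In this closed manifold the sphere $\{|x|=2\lambda\}$ bounds a torus with a ball removed. The manifold thus has the form $T^n\csum Y$, contrary to Theorem~\ref{thm:SY}.
\end{proof}

\section{\texorpdfstring{Cutting along a $\mu$-bubble}{Cutting along a mu-bubble}}\label{sec:bubble}

We use the existence theorem for $\mu$-bubbles in the following standard form; see \cite[Section 5.1]{Gro23} and \cite[Lemma 4.2]{Rad23}.

\begin{lem}\label{lem:bubble}
Let $(K^n,g)$, $n\le7$, be compact and connected, with boundary divided into two nonempty unions of components $\partial_-K$ and $\partial_+K$. Let $k\in C^\infty(K)$. Assume that $H<k$ on $\partial_-K$ for the inward normal, and $H>k$ on $\partial_+K$ for the outward normal. Then
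\[\mathcal F(\Omega)=\area(\partial^*\Omega\cap\operatorname{int}K)-\int_\Omega k\,d\mu_g\]
attains its minimum among the sets of finite perimeter which contain a neighborhood of $\partial_-K$ and avoid a neighborhood of $\partial_+K$. The minimizer can be taken relatively open. Its relative boundary $\partial\Omega$ is then a smooth closed hypersurface, with $H=k$ for the normal pointing out of $\Omega$.
\end{lem}

Orientability plays no role here. By the divergence theorem, adding a fixed thin collar of $\partial_-K$ to a competitor and deleting one of $\partial_+K$ does not increase $\mathcal F$. A minimizer then exists by compactness in $BV$, and its regularity is a local matter.

The next proposition is a version of the coercivity argument of Wang and Zhu \cite[Section 3]{WZ26}, with a direct proof.

\begin{prop}\label{prop:cut}
Let $(N^n,g)$, $3\le n\le7$, be an exterior region with nonempty boundary. Suppose that there are a compactly supported Lipschitz function $h\ge0$ on $N$ and a constant $c>0$ such that $H<h$ on $\partial N$ and
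\begin{equation}\tag{$\star$}\label{star}
R_g+\tfrac n{n-1}h^2-2|\nabla h|\ge ch\quad\text{almost everywhere.}
\end{equation}
Then $\madm(\mathcal E,g)>0$.
\end{prop}

\begin{proof}
Take $L$ so large that $\{|x|\ge L\}$ misses $\spt h$ and $\{|x|=L\}$ has positive mean curvature. By \eqref{star}, $R_g\ge0$ on $\{|x|\ge L\}$. Take $\ve\in(0,1)$ so small that $H<h-2\ve$ on $\partial N$ and
\begin{equation}\label{eps}
4\ve+\left(\frac4{a-\ve}-\frac4a\right)\max h\le c.
\end{equation}
Choose $k\in C^\infty(N_L)$ with $h-2\ve\le k\le h-\ve$. Lemma~\ref{lem:bubble} applies to $K=N_L$ with $\partial_-K=\partial N$ and $\partial_+K=\{|x|=L\}$, and provides a minimizer $\Omega$. Let $N'$ be the component of $N\setminus\Omega$ containing $\{|x|\ge L\}$. It is an exterior region with this end, and it has the same mass as $N$. Its boundary $\Sigma$ is a union of components of $\partial\Omega$, and is nonempty because $N$ is connected. On $\Sigma$ we have $H=k\le h-\ve$. By Theorem~\ref{thm:closing}, it suffices to show that $Q_g(\,\cdot\,;N'_L)$ is coercive.

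We claim that every Lipschitz function $f\ge0$ on $N'_L$ which vanishes near $\{|x|=L\}$ satisfies
\begin{equation}\label{trace}
\int_\Sigma f\,d\area\le\int_{N'_L}\left(|\nabla f|-kf\right)d\mu_g.
\end{equation}
For $t>0$, let $G_t=\{f>t\}\subset N'_L$. Points of $\Sigma\cap G_t$ are interior to $\Omega\cup G_t$, so the relative boundary of $\Omega\cup G_t$ in $N_L$ lies in $(\partial\Omega\setminus G_t)\cup\{f=t\}$. For almost every $t$ the set $\Omega\cup G_t$ is thus a competitor, and $\mathcal F(\Omega)\le\mathcal F(\Omega\cup G_t)$ implies
\[\area(\Sigma\cap G_t)\le\area(\{f=t\})-\int_{G_t}k\,d\mu_g.\]
Integrating over $t>0$ and using the coarea formula, we obtain \eqref{trace}.

Given $u\in C^\infty(N'_L)$, apply \eqref{trace} to $f=2hu^2$. Using $H+\ve\le h$ on $\Sigma$, then $k\ge h-2\ve$, and finally Young's inequality, we find
\begin{align*}
2\int_\Sigma(H+\ve)u^2
&\le\int_{N'_L}4h|u||\nabla u|+\left(2|\nabla h|-2h^2+4\ve h\right)u^2\\
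&\le\int_{N'_L}(a-\ve)|\nabla u|^2+\left(2|\nabla h|-2h^2+\frac4{a-\ve}h^2+4\ve h\right)u^2.
\end{align*}
Since $2-\frac4a=\frac n{n-1}$, inequality \eqref{eps} bounds the last coefficient of $u^2$ by $2|\nabla h|-\frac n{n-1}h^2+ch$, which is at most $R_g$ by \eqref{star}. Consequently
\[Q_g(u;N'_L)\ge\ve\int_{N'_L}|\nabla u|^2\,d\mu_g+2\ve\int_\Sigma u^2\,d\area.\]
As $N'_L$ is compact and connected and $\Sigma\ne\emptyset$, the Poincar\'e--Friedrichs inequality bounds the right side below by a positive multiple of $\|u\|^2_{W^{1,2}(N'_L)}$.
\end{proof}

\begin{rk}
The set $\Omega$ may swallow the whole region where $R_g>0$. Prescribing a mean curvature slightly below $h$ keeps the form coercive in that case too. It also means that $h$ need only be approximated uniformly, so distance functions can be used without smoothing.
\end{rk}

\section{Proofs of the shielding theorem and its corollary}\label{sec:proofs}

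\begin{proof}[Proof of Theorem \ref{thm:main}]
If $U_0=M$, then $M$ is an exterior region without boundary, $R_g\ge0$, and $R_g>0$ on the nonempty set $\partial U_2$. For large $L$, \eqref{coercive} follows from the Poincar\'e inequality, and Theorem~\ref{thm:closing} applies. So assume $U_0\ne M$. Then $D_0$ and $D_1$ are finite and positive, and we construct $N$ and $h$ as in Proposition~\ref{prop:cut}.

Since $\overline{U_1}\setminus U_2$ is compact, \eqref{large} allows us to choose $0<\alpha<D_0$ and $\beta>\frac{2(n-1)}n$ with
\begin{equation}\label{slack}
\min_{\overline{U_1}\setminus U_2}R_g>\frac{2\beta}{\alpha D_1}.
\end{equation}
Define
\[\rho=\dist_g(\,\cdot\,,U_1),\qquad\vartheta=\min\left\{1,\,D_1^{-1}\dist_g(\,\cdot\,,U_2)\right\}.\]
A path leaving $U_i$ must cross $\partial U_i$, so $\vartheta=1$ outside $U_1$ and $\rho\ge D_0$ outside $U_0$. Thus the closed set $\{\rho\le\alpha\}$ lies in $U_0$. Choose a smooth function $\phi$ equal to $1$ on this set and to $0$ outside $U_0$, and a regular value $s\in(0,1)$ of $\phi$. Let $N\subset U_0$ be the component of $\{\phi\ge s\}$ containing $\mathcal E$. By hypothesis (1), $N$ is an exterior region. Its boundary is nonempty because $N\neq M$, and $\rho>\alpha$ there.

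Choose $\tau\in(0,\alpha)$ with $\beta/\tau>\max_{\partial N}H$, and set
\[h=\frac{\beta\,\vartheta}{\max\{\alpha-\rho,\,\tau\}}.\]
This is a nonnegative Lipschitz function on $N$, supported in the compact set $N\setminus U_2$, and $h=\beta/\tau>H$ on $\partial N$. We check \eqref{star} almost everywhere on three sets.
\begin{itemize}
\item On $U_2$ we have $h=0$ and $R_g\ge0$, so \eqref{star} holds for any $c$.
\item On $\overline{U_1}\setminus U_2$ we have $h=\beta\vartheta/\alpha$, so $2|\nabla h|\le2\beta/(\alpha D_1)$. By \eqref{slack}, the left side of \eqref{star} has a positive lower bound.
\item On $N\setminus\overline{U_1}$ we have $\vartheta=1$, so $h\ge\beta/\alpha$ and $|\nabla h|\le h^2/\beta$. The left side of \eqref{star} is at least $\bigl(\frac n{n-1}-\frac2\beta\bigr)(\beta/\alpha)^2>0$.
\end{itemize}
Since $h$ is bounded, \eqref{star} holds for small $c>0$. Proposition~\ref{prop:cut} now gives $\madm(\mathcal E,g)>0$.
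\end{proof}

For the corollary, we create a shield with an explicit conformal factor.

\begin{proof}[Proof of Corollary \ref{cor:pmt}]
We may assume that $M$ is connected. On the given end $\mathcal E$, write $r=|x|$ and $\psi=r^{2-n}-r^{\frac32-n}$. By \eqref{decay},
\[\Delta_g\psi=-\tfrac12\left(n-\tfrac32\right)r^{-n-\frac12}+O(r^{-n-q}).\]
Since $q>\frac12$, there is $r_1>r_0$ such that $\psi>0$ and $\Delta_g\psi<0$ for $r\ge r_1$. Let $\zeta$ be a smooth, concave, nondecreasing function with $\zeta(s)=s$ near $0$ and $\zeta(s)$ constant for $s\ge\frac12\psi(r_1)$. Set $w=\zeta(\psi)$ on $\{r\ge r_1\}$, and extend it to $M$ by that constant. Then $w$ is smooth, positive, and superharmonic, and $w=\psi$ for large $r$.

For $t>0$, the metric $\hat g=(1+tw)^{\frac4{n-2}}g\ge g$ is complete. Its scalar curvature is nonnegative, integrable on $\mathcal E$, and positive for $r\ge r_2$, say. It has Sobolev type $(p,q')$ whenever $\frac{n-2}2<q'<\min\{q,n-2\}$, and \eqref{mass} gives $\madm(\mathcal E,\hat g)=\madm(\mathcal E,g)+2t$. Apply Theorem~\ref{thm:main} to $\hat g$, with the end $\{r\ge r_2+2\}$ and
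\[U_2=\{r>r_2+1\},\qquad U_1=\{r>r_2\},\qquad U_0=\{\dist_{\hat g}(\,\cdot\,,U_1)<D\}.\]
Hypothesis (1) holds by the Hopf--Rinow theorem. Since $D_0\ge D$, inequality \eqref{large} holds when $D$ is large. Therefore $\madm(\mathcal E,g)+2t>0$, and we let $t\to0$.
\end{proof}

\end{document}
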